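\documentclass[journal,letterpaper]{IEEEtran}
\usepackage{amsmath,amsfonts,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\GF}{\mathrm{GF}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Int}[1]{[#1\rangle}
\newcommand{\Mod}{\mathbin{\scriptstyle\mathrm{MOD}}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bc}{\bm{c}}
\newcommand{\be}{\bm{e}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bw}{\bm{w}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\enc}{\mathcal{E}}
\newcommand{\dec}{\mathcal{D}}
\newcommand{\failure}{\text{``e''}}

\begin{document}
\title{Fault-Tolerant Dot-Product Engines\\ Without Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given of Roth's result on correcting
$\tau$ errors in the $L_1$-metric in integer vector--matrix
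multiplication. The construction has one encoding level, made of $\tau$
checksums and $\tau$ parity bits, and it is verified by counting the
roots of one polynomial. It also removes the doubly-logarithmic term
from the redundancy.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Write $\Int{n} = \{0,1,\ldots,n{-}1\}$ and, for an integer $q \ge 2$,
let $\Sigma_q = \Int{q}$. A \emph{dot-product engine} (DPE) stores an
$\ell \times n$ matrix $A$ over $\Sigma_q$ and multiplies it by input
vectors $\bu \in \Sigma_q^\ell$, working over $\Z$. The device is
analog, so in place of $\bc = \bu A$ one reads an integer vector
$\by = \bc + \be$. The number of errors is measured by
$\|\be\| = \sum_j |e_j|$. Roth~\cite{Roth} proposed to keep the data in
the first $k$ columns of $A$ and to fill the other $n-k$ columns,
without knowing $\bu$, so that the first $k$ entries of $\bc$ can be
recovered from $\by$.

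The main result of~\cite{Roth} is a scheme that corrects any prescribed
number $\tau$ of errors (Section~IV-C there). For $k \ge \tau$ such that
$2k+1$ is a prime, its redundancy is
\begin{equation}
\label{eq:Roth}
\tau \lceil \log_q (2k+1) \rceil + (2\tau+1)\tau \tilde{m} \; ,
\end{equation}
where $\tilde{m}$ is a positive integer that grows like
$\log_q(\tau \log_q k)$. Decoding takes $O(\tau n)$ arithmetic
operations. The scheme has three levels: the digits of a syndrome of a
Berlekamp code~\cite[Ch.~9]{Berlekamp}, a second such syndrome (over
another field) that protects these digits, and a repetition code that
protects the second syndrome. Its proof relies on the known theorems on
the minimum distance and the decoding of Berlekamp codes.

We prove the following statement, whose terms are defined in
Section~\ref{sec:definitions}.

\begin{theorem}
\label{thm:main}
Let $q \ge 2$ and $\ell,k,\tau \ge 1$, let $p$ be the smallest prime
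greater than $2(k+\tau)$, and let $m = \lceil \log_q (p-1) \rceil$.
There is a separable DPE coding scheme of dimension $k$ and redundancy
$n-k = \tau(m+1)$ that corrects $\tau$ errors in the $L_1$-metric.
Encoding a row and decoding each take $O(\tau n)$ operations on
$O(\log n)$-bit operands, and decoding can be done in $O(\tau)$
parallel steps. If $k \ge \tau$, then
\begin{equation}
\label{eq:new}
n-k \le \tau \lceil \log_q (2k+1) \rceil + 3\tau \; .
\end{equation}
\end{theorem}

The bound~\eqref{eq:new} never exceeds~\eqref{eq:Roth}, so
Theorem~\ref{thm:main} contains Roth's result. It also has no
$\log\log k$ term. The only outside facts that we use are the existence
of a primitive element in a finite field and Bertrand's postulate (for
every integer $N > 1$ there is a prime strictly between $N$ and $2N$).

The extra levels in~\cite{Roth} are there because the decoder must be
handed a correct syndrome. We use checksums that need not all be
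correct. Each of them evaluates the same rational function at a point
of its own, so any of them can stand in for any other. A block of
digits with wrong parity contains at least one error, and discarding it
costs one equation. A corrupted block with correct parity contains at
least two errors, and tolerating it costs two units of degree. Thus,
errors in the redundancy are no more harmful than errors in the data.

The ingredients have a history. Storing a checksum as base-$q$ digits
and a parity bit is taken from the double-error-correcting scheme
in~\cite[\S IV-B]{Roth}. Discrete logarithms of linear factors go back
to Bose and Chowla~\cite{BC}; the constructions closest to ours are the
polynomial lattices of Li, Ling, Xing, and Yeo~\cite{LLXY} (see
also~\cite{DP}). Minsky, Trachtenberg, and Zippel~\cite{MTZ} recover
the difference of two sets by interpolating a rational function. The
use of $x \mapsto -x$ to handle signs comes from the decoding of
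Lee-metric codes~\cite{Berlekamp},~\cite{RS}, and multiplying by a
factor that vanishes at the wrong evaluations is the device of Welch
and Berlekamp~\cite{WB}. Our contribution is to combine these so that
the checksums need no protection beyond their parity bits. We know of
no earlier simplification of Roth's scheme; the later work~\cite{WR} on
multiple errors deals with approximate computation over the reals.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:scheme}.
Section~\ref{sec:variations}, which is not needed for that proof,
discusses the double-error and Hamming-metric schemes of~\cite{Roth}.

\section{Definitions}
\label{sec:definitions}

We follow the conventions of~\cite{Roth}. The $k$-prefix of a vector
$\bz$ is denoted by $\bz'$, and $a \Mod b$ is the remainder of $a$ in
$\Int{b}$. Let $Q = \ell(q-1)^2+1$. A \emph{DPE coding scheme} of
length $n$ and dimension $k$ consists of two mappings,
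\[
\enc : \Sigma_q^{\ell \times k} \to \Sigma_q^{\ell \times n}
\quad \text{and} \quad
\dec : \Sigma_Q^n \to \Sigma_Q^k \cup \{\failure\} \; ,
\]
where the first $k$ columns of $\enc(A')$ form $A'$, and $\failure$
signals failure. The \emph{codewords} are the vectors
$\bc = \bu\,\enc(A')$, for $\bu \in \Sigma_q^\ell$ and
$A' \in \Sigma_q^{\ell \times k}$. The scheme \emph{corrects $\tau$
errors} if $\dec(\by) = \bc'$ for every codeword $\bc$ and every
$\by \in \Sigma_Q^n$ with $\|\by - \bc\| \le \tau$. It is
\emph{separable} if $\enc$ applies the same function, independent of
$\ell$, to each row.

For a nonzero polynomial $G$ over a field, $\mu_G(a)$ is the
multiplicity of $a$ as a root of $G$ (possibly zero).

\section{Multiple error correction in the $L_1$-metric}
\label{sec:scheme}

\subsection{The coding scheme}

Let $p$ and $m$ be as in Theorem~\ref{thm:main}, and let $g$ be a
primitive element of $F = \GF(p)$. Define the elements
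\[
\beta_v = v+1 \;\; (v \in \Int{\tau}) \; , \qquad
\alpha_j = \tau+j+1 \;\; (j \in \Int{k})
\]
of $F$. Since $p > 2(k+\tau)$, the $2(k+\tau)$ elements $\pm\beta_v$
and $\pm\alpha_j$ are nonzero and distinct. We may therefore define
integers $h_{v,j} \in \Int{p{-}1}$ by
\begin{equation}
\label{eq:h}
g^{h_{v,j}} = \frac{\alpha_j + \beta_v}{\alpha_j - \beta_v} \; .
\end{equation}

We split each vector $\bz \in \Z^n$ into its prefix
$\bz' = (z_j)_{j \in \Int{k}}$ and $\tau$ \emph{blocks}
$\bz^{(v)} = (z^{(v)}_0 \; \ldots \; z^{(v)}_m)$, $v \in \Int{\tau}$.
The encoder extends each row $\ba'$ of $A'$ to a row
$\ba \in \Sigma_q^n$ whose block $v$ holds the base-$q$ digits of a
checksum, followed by their parity:
\begin{align}
\label{eq:enc1}
\sum_{i \in \Int{m}} a^{(v)}_i q^i
 &= \Bigl( \sum_{j \in \Int{k}} a_j h_{v,j} \Bigr) \Mod (p-1) \; , \\
\label{eq:enc2}
a^{(v)}_m &= \Bigl( \sum_{i \in \Int{m}} a^{(v)}_i \Bigr) \Mod 2 \; .
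\end{align}
This is possible because $q^m \ge p-1$.

The syndrome of $\bz \in \Z^n$ consists of the values
\begin{align*}
s_v(\bz) &= \Bigl( \sum_{j \in \Int{k}} z_j h_{v,j}
  - \sum_{i \in \Int{m}} z^{(v)}_i q^i \Bigr) \Mod (p-1) \; , \\
\hat{s}_v(\bz) &= \Bigl( \sum_{i \in \Int{m+1}} z^{(v)}_i \Bigr)
  \Mod 2 \; .
\end{align*}
It vanishes on the rows of $\enc(A')$ and hence, by linearity, on all
codewords. So $\by = \bc + \be$ has the same syndrome as $\be$.

The decoder is shown in Figure~\ref{fig:decoder}. Its second step
always succeeds, since~\eqref{eq:key} is a system of $|V|$ homogeneous
linear equations in $|V|+1$ coefficients.

\begin{figure}[hbt]
\hrule\vspace{1ex}
\textbf{Input:} $\by \in \Sigma_Q^n$.
\begin{enumerate}
\item
Let $V = \{ v \in \Int{\tau} : \hat{s}_v(\by) = 0 \}$, and let
$\gamma_v = g^{s_v(\by)}$ for $v \in V$.
\item
Find any nonzero $G \in F[x]$ with $\deg G \le |V|$ such that
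\begin{equation}
\label{eq:key}
G(\beta_v) = \gamma_v \, G(-\beta_v) \; , \quad v \in V \; .
\end{equation}
\item
For $j \in \Int{k}$, let
$w_j = y_j - \mu_G(-\alpha_j) + \mu_G(\alpha_j)$.
\end{enumerate}
\textbf{Output:} $\bw = (w_j)_{j \in \Int{k}}$
(or $\failure$, if $\bw \notin \Sigma_Q^k$).
\vspace{1ex}\hrule
\caption{The decoding mapping $\dec$.}
\label{fig:decoder}
\end{figure}

\begin{proposition}
\label{prop:correct}
The scheme $(\enc,\dec)$ corrects $\tau$ errors.
\end{proposition}

\begin{proof}
Let $\by = \bc + \be$, where $\bc$ is a codeword and
$\|\be\| \le \tau$. Set $B = \{ v \in V : \be^{(v)} \ne \bm{0} \}$. The
norm $\|\be^{(v)}\|$ is odd for $v \notin V$, and it is even and
positive for $v \in B$. Hence
$\|\be'\| + (\tau - |V|) + 2|B| \le \tau$, that is,
\[
\|\be'\| + 2|B| \le |V| \; .
\]
It follows that the nonzero polynomial
\[
\Lambda(x) =
\prod_{\substack{j \in \Int{k} \\ e_j > 0}} (\alpha_j + x)^{e_j}
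\prod_{\substack{j \in \Int{k} \\ e_j < 0}} (\alpha_j - x)^{-e_j}
\prod_{v \in B} (x^2 - \beta_v^2)
\]
has degree at most $|V|$. Its last product is even in $x$, so
\begin{equation}
\label{eq:ratio}
\frac{\Lambda(x)}{\Lambda(-x)} =
\prod_{j \in \Int{k}}
\Bigl( \frac{\alpha_j + x}{\alpha_j - x} \Bigr)^{e_j} \; .
\end{equation}

The polynomial $\Lambda$ satisfies~\eqref{eq:key}. For $v \in B$, both
sides are zero. For $v \in V \setminus B$ we have
$\Lambda(-\beta_v) \ne 0$ and
$s_v(\by) \equiv \sum_{j \in \Int{k}} e_j h_{v,j} \pmod{p-1}$, so
$\gamma_v = \Lambda(\beta_v)/\Lambda(-\beta_v)$ by~\eqref{eq:h}
and~\eqref{eq:ratio}.

Now let $G$ be the polynomial found by the decoder, and consider
\[
D(x) = G(x)\Lambda(-x) - G(-x)\Lambda(x) \; .
\]
As $G$ and $\Lambda$ both satisfy~\eqref{eq:key}, we have
$D(\beta_v) = 0$ for $v \in V$. As $D$ is odd, it vanishes also at each
$-\beta_v$, $v \in V$, and at $0$. These are $2|V|+1$ distinct roots,
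whereas $\deg D \le 2|V|$. Therefore $D = 0$, which means that
$G(x)/G(-x)$ equals the right-hand side of~\eqref{eq:ratio}. Comparing
the orders of these two rational functions at $x = -\alpha_j$ gives
\[
\mu_G(-\alpha_j) - \mu_G(\alpha_j) = e_j \; ,
\quad j \in \Int{k} \; .
\]
Thus $\bw = \bc'$.
\end{proof}

\begin{example}
Take $q = 4$, $\ell = 2$, and $k = \tau = 3$, so that $p = 13$ and
$m = 2$. With $g = 2$,
\[
(h_{v,j}) =
\begin{pmatrix} 5 & 3 & 2 \\ 4 & 7 & 1 \\ 11 & 2 & 4 \end{pmatrix} .
\]
One encoded matrix is
\[
A = \left(
\arraycolsep0.6ex
\begin{array}{ccc|ccc|ccc|ccc}
1 & 2 & 3 & 1 & 1 & 0 & 1 & 2 & 1 & 3 & 0 & 1 \\
2 & 0 & 1 & 0 & 0 & 0 & 1 & 2 & 1 & 2 & 0 & 0
\end{array}
\right) .
\]
Let $\bu = (1\;1)$, and suppose that three errors occur:
\begin{align*}
\bc &= (\, 3\;2\;4 \mid 1\;1\;0 \mid 2\;4\;2 \mid 5\;0\;1 \,) \; , \\
\by &= (\, 3\;1\;4 \mid 2\;0\;0 \mid 2\;4\;2 \mid 5\;0\;1 \,) \; .
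\end{align*}
All the blocks pass the parity test, although block $0$ is corrupted.
We get $(s_0\;s_1\;s_2) = (0\;5\;10)$ and
$(\gamma_0\;\gamma_1\;\gamma_2) = (1\;6\;10)$, and~\eqref{eq:key} is
solved by $G(x) = (x-5)(x^2-1)$. The second factor absorbs the
corrupted block. The root $5 = \alpha_1$ tells the decoder to add $1$
to $y_1$, and the output is $(3\;2\;4)$.\qed
\end{example}

\subsection{Redundancy and complexity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The scheme is separable, and it corrects $\tau$ errors by
Proposition~\ref{prop:correct}. Bertrand's postulate gives
$p < 4(k+\tau)$. When $k \ge \tau$ this yields $p < 8k < q^2(2k+1)$,
so $m \le \lceil \log_q(2k+1) \rceil + 2$, and~\eqref{eq:new} follows.

Since $p < 4n$, we can tabulate the powers of $g$ in advance, and read
the values $h_{v,j}$ and $\gamma_v$ from that table. The entries of
$\ba'$ and $\by$ enter the checksums only modulo the even number $p-1$,
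so after they are reduced the operands have $O(\log n)$ bits.
Eqs.~\eqref{eq:enc1}--\eqref{eq:enc2} and Step~1 of the decoder take
$O(\tau n)$ operations. For fixed $\tau$, Step~2 is a linear system of
constant size; in general, the Appendix solves it in at most $\tau$
rounds of $O(\tau)$ operations. In Step~3 we have
$\deg G \le \tau < p$, so $\mu_G(a)$ is the order of the first
derivative of $G$ (counting $G$ itself as order $0$) that is nonzero at
$a$. The derivatives cost $O(\tau^2)$ operations, and the $2k$ points
$\pm\alpha_j$ require at most $2k+\tau$ evaluations in all, of cost
$O(\tau)$ each. As $\tau < n$, the total is $O(\tau n)$.

For the parallel bound, we count an inner product as one step (a
latency independent of $n$ requires some such convention, since all of
$\by$ must be read). Then Step~1 takes $O(1)$ steps, and Steps~2 and~3
each take at most $\tau+1$ rounds of $O(1)$ steps.
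\end{proof}

The sphere-packing argument of~\cite{Roth} shows that little room is
left. In any scheme that corrects $\tau \le k$ errors, taking $\bu$ to
be a unit vector produces $q^k$ codewords in $\Sigma_q^n$ with distinct
prefixes. Each has at least $\binom{n}{\tau}$ vectors of $\Sigma_q^n$
within distance $\tau$ (choose $\tau$ entries and move each by $1$),
and these sets must be disjoint. Hence
\[
n-k \ge \log_q \binom{n}{\tau} \ge \tau \log_q (k/\tau) \; .
\]
Our redundancy is less than $\tau(\log_q(8k)+2)$, so it exceeds the
optimum by less than $\tau(\log_q(8\tau)+2)$. This gap does not depend
on $k$, whereas the gap left by~\eqref{eq:Roth} grows like
$\log\log k$. For instance, when $q = 2$, $k = 1001$, and $\tau = 3$,
the expression~\eqref{eq:Roth} equals $180$ (with $\tilde{m} = 7$),
while Theorem~\ref{thm:main} gives $36$ (with $p = 2011$).

\section{Related schemes}
\label{sec:variations}

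\subsection{Saving a parity bit}

Two errors are treated separately in~\cite[Prop.~3]{Roth}, by a scheme
of dimension $(p-1)/2 - m$ and redundancy $2m+1$, where $p > 3$ is a
prime and $m = \lceil \log_q p \rceil$. Our proof attains these
parameters too, unless $q = p$, and extends them to every $\tau$. (Note
that $\lceil \log_q (p+1) \rceil = \lceil \log_q p \rceil$ when
$q \ne p$.)

\begin{proposition}
Let $p > 2\tau$ be a prime and let $m = \lceil \log_q (p+1) \rceil$.
If $k = (p-1)/2 - m$ is positive, then there is a separable scheme of
dimension $k$ and redundancy $\tau m + \tau - 1$ that corrects $\tau$
errors.
\end{proposition}

\begin{proof}
Let $F = \GF(p)$, choose a nonzero $\iota \in \GF(p^2)$ with
$\iota^p = -\iota$, and put $\beta_v = (v+1)\iota$ for
$v \in \Int{\tau}$. The elements $\pm\beta_v$ are distinct and lie
outside $F$. For $\alpha \in F$, the $p$th power of
$(\alpha+\beta_v)/(\alpha-\beta_v)$ is its inverse, so this ratio
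belongs to the cyclic subgroup $T \subseteq \GF(p^2)^*$ of order $p+1$.
Let $g$ generate $T$, and use~\eqref{eq:h} with $p+1$ as the modulus in
place of $p-1$.

The map $\alpha \mapsto (\alpha+\beta_0)/(\alpha-\beta_0)$ is injective
and misses $1$, so it takes $F$ onto $T \setminus \{1\}$. For
$i \in \Int{m}$ we have $0 < q^i \le p$, so we can choose
$\alpha_{k+i} \in F$ with $h_{0,k+i} \equiv -q^i \pmod{p+1}$. At least
$k$ of the $(p-1)/2$ pairs $\{\pm a\} \subseteq F^*$ avoid these $m$
elements. Take $\alpha_0,\ldots,\alpha_{k-1}$ from $k$ different such
pairs.

To encode a row, first append the $m$ digits of checksum $0$. The
extended row satisfies
$\sum_{j \in \Int{k+m}} a_j h_{0,j} \equiv 0 \pmod{p+1}$, so block $0$
can be left empty. Then append blocks $1,\ldots,\tau-1$, computed
by~\eqref{eq:enc1}--\eqref{eq:enc2} from all $k+m$ entries. Decode over
$\GF(p^2)$. The proof of Proposition~\ref{prop:correct} applies with a
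prefix of length $k+m$, the empty block being always error-free. Its
last step is needed only for $j \in \Int{k}$, and for such $j$ no other
factor in~\eqref{eq:ratio} has a zero or a pole at $-\alpha_j$.
\end{proof}

\subsection{The Hamming metric}

The Hamming-metric scheme in~\cite[\S V]{Roth} already has one level,
and we do not improve on it. We recall it for comparison. Suppose that
at most $\tau$ entries are wrong, each by at most $\vartheta$. Take a
prime $p > 2\vartheta$ and a linear $\tau$-error-correcting code over
$\GF(p)$ with generator matrix $(I \mid W)$, and append to each row
$\ba'$ the base-$q$ digits of the entries of $\ba' W \Mod p$.
Recombining the digits in $\by$ modulo $p$ gives a word within Hamming
distance $\tau$ of $(\bc' \mid \bc' W)$. Decoding it yields $\be'$
modulo $p$, and hence $\be'$. In that metric, a corrupted checksum is
just one more wrong symbol. The checksums~\eqref{eq:h} and their parity
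bits provide the corresponding property in the $L_1$-metric.

\appendix[Solving the Linear System]

We solve~\eqref{eq:key} by the usual two-polynomial iteration for
rational interpolation (compare~\cite{WB}). After $t$ of the equations
have been processed, we hold nonzero polynomials $G$ and $H$ that
satisfy those equations, with
\[
\deg G + \deg H = 2t+1 \quad \text{and} \quad \deg G < \deg H \; .
\]
Initially, $(G,H) = (1,x)$. To process $v \in V$, write
$\lambda(P) = P(\beta_v) - \gamma_v P(-\beta_v)$. If $\lambda(G) = 0$,
replace $H$ by $(x^2-\beta_v^2)H$. Otherwise, replace $(G,H)$ by
\[
\bigl( (x^2-\beta_v^2)G, \;\; \lambda(G)H - \lambda(H)G \bigr) \; .
\]
Linear combinations and multiplication by an even polynomial preserve
the earlier equations, and both polynomials now satisfy the new one.
One degree has grown by $2$ and the other is unchanged. The degrees
have an odd sum and so are different; swap $G$ and $H$ if necessary.
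After $|V|$ rounds, $G$ is a nonzero solution of~\eqref{eq:key} with
$\deg G \le |V|$. Each round consists of a constant number of inner
products and linear combinations of vectors of length $O(\tau)$.

\end{document}
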